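\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\F{\mathbb F}
\def\la{\langle}
\def\ra{\rangle}
\def\bG{\bar G}
\def\bA{\bar A}
\def\hS{\hat S}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Regular polytopes and almost simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to finitely many groups, which finite almost simple groups are automorphism groups of regular polyhedra. This extends Nuzhin's theorem on simple groups, and two new kinds of exception appear. For classical groups of large dimension $n$, we show that the same criterion decides the existence of a regular polytope of every rank from $3$ to $n/100$.
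\end{abstract}
\maketitle

\section{Introduction}\label{intro}

An abstract polytope is \emph{regular} if its automorphism group is transitive on flags. By \cite[Section 2E]{MS}, the automorphism groups of regular polytopes of rank $r$ are exactly the \emph{string C-groups} of rank $r$. These are the groups generated by involutions $\rho_0,\ldots,\rho_{r-1}$ satisfying
\begin{equation}\label{string}
\rho_i\rho_j=\rho_j\rho_i\quad\hbox{whenever } |i-j|\ge 2,
\end{equation}
together with the \emph{intersection property}
\[
\la\rho_i : i\in I\ra\cap\la\rho_i : i\in J\ra=\la\rho_i : i\in I\cap J\ra\quad\hbox{for all }I,J.
\]
A polytope of rank $3$ is a \emph{polyhedron}. An almost simple group is the group of a regular polyhedron precisely when it is generated by three involutions, two of which commute (Lemma~\ref{rank3}).

The simple groups with such generators were found by Nuzhin and Mazurov, in answer to Problem 7.30 of the Kourovka Notebook. See \cite{Nuz,Maz}, and \cite[Section 3]{Lee} for a correction due to Ma\v caj and Jones. Apart from eight small groups, the exceptions are $L_3(q)$, $U_3(q)$, $L_4(2^f)$ and $U_4(2^f)$. Leemans and Liebeck \cite{LL} proved a counterpart for chiral polyhedra, and asked for extensions of both theorems to almost simple groups. Here we solve the problem for regular polyhedra, for all groups of sufficiently large order.

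Let $G$ be a finite almost simple group with socle $S$. There is an evident necessary condition:
\begin{equation}\tag{$*$}
G=S\la a,b,c\ra\ \hbox{ for some } a,b,c\in G \hbox{ with } a^2=b^2=c^2=(ac)^2=1.
\end{equation}
It concerns only the images in $\Out(S)$ of involutions and four-groups.

\begin{theorem}\label{main1}
There is a constant $N$ with the following property. An almost simple group $G$ of order greater than $N$ is the automorphism group of a regular polyhedron if and only if it satisfies $(*)$ and is not one of the following:
\begin{itemize}
\item[{\rm (i)}] $L_3(q)$, $U_3(q)$, $L_4(2^f)$ or $U_4(2^f)$;
\item[{\rm (ii)}] $PGL_3(q_0^2)\la\sigma\ra$, where $\sigma$ is a field or graph-field involution and $G/S\cong S_3$.
\end{itemize}
\end{theorem}

Family (ii) has one member for each prime power $q_0$ coprime to $3$. Its cause is the absence of chirality in dimension $3$ (Lemma~\ref{L3}). Our second result explains the condition $(*)$.

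\begin{theorem}\label{main2}
Let $G$ be an almost simple group of sufficiently large order, with socle $S$.
\begin{itemize}
\item[{\rm (i)}] If $G$ is the automorphism group of a regular polytope of any rank, then $(*)$ holds.
\item[{\rm (ii)}] Unless $S=L_n(q)$ with $n\ge4$ even and $q$ an odd square, $(*)$ holds if and only if $G$ is generated by involutions.
\item[{\rm (iii)}] Let $S=L_n(q_0^2)$ with $n\equiv6\pmod{12}$ and $q_0\equiv5\pmod 6$. Suppose $G$ is generated by the subgroup $S.6$ of $PGL_n(q_0^2)$ and a field involution. Then $G$ is generated by involutions, but is not the automorphism group of any regular polytope.
\end{itemize}
\end{theorem}

So, outside the two lists in Theorem~\ref{main1}, a large almost simple group has a regular polytope of some rank if and only if it has one of rank $3$. In large dimension much more is true.

\begin{theorem}\label{main3}
There is a constant $n_0$ with the following property. Let $G$ be almost simple with classical socle, the natural module having dimension $n\ge n_0$, and let $3\le r\le n/100$. Then $G$ is the automorphism group of a regular polytope of rank $r$ if and only if $(*)$ holds.
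\end{theorem}

Earlier work on almost simple groups treats individual families, and is surveyed in \cite{Lee}. In particular the symmetric groups are handled in \cite{SC,FL}, and the groups with socle $L_2(q)$ in \cite{CDL}. Polytopes of high rank for orthogonal and symplectic groups in characteristic $2$ are constructed in \cite{BFL}.

The proofs fall into two parts. For groups of bounded Lie rank we construct dense subgroups of algebraic groups (Section~\ref{alg}), and pass to finite groups by a theorem of Larsen and Pink (Section~\ref{bounded}). This general strategy is familiar from \cite{LLM,BGGT}. For groups of large rank we use a direct construction, valid over all finite fields (Section~\ref{large}). It is in the spirit of the joining of permutation diagrams, as adapted to linear groups in \cite{LTW}.

\section{Preliminaries}\label{prelim}

The first lemma is a variant of \cite[Corollary 4.2]{CO}.

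\begin{lemma}\label{rank3}
Let $X$ be an insoluble finite group generated by involutions $\rho_0,\rho_1,\rho_2$ satisfying \eqref{string}. If no non-trivial subgroup of $\la\rho_1\rho_2\ra$ is normal in $X$, then the intersection property holds.
\end{lemma}

\begin{proof}
We must show that $I=\la\rho_0,\rho_1\ra\cap\la\rho_1,\rho_2\ra$ equals $\la\rho_1\ra$. The cyclic groups $I\cap\la\rho_0\rho_1\ra=\la z_1\ra$ and $I\cap\la\rho_1\rho_2\ra=\la z_2\ra$ have index $2$ in $I$. If they coincide, then they are normal in $X$, hence trivial. Otherwise $I$ is a four-group and $\rho_1=z_1z_2$. But then $X$ is the product of the commuting dihedral groups $\la\rho_0,z_2\ra$ and $\la z_1,\rho_2\ra$, so it is soluble.
\end{proof}

Now let $S$ be of Lie type over $\F_q$ in characteristic $p$; we may ignore finitely many groups. Write $S=(\bG^F)'$, with $\bG$ a simple adjoint algebraic group and $F$ a Steinberg endomorphism. Let $\bA$ be the group of algebraic automorphisms of $\bG$, and put
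\[
\Gamma=\bA/\bG,\qquad \hS=\bG^F,\qquad D=\hS/S.
\]
The image of $x$ in $\Out(S)$ is written $[x]$. We use the following standard facts; see \cite[Sections 2.5, 4.5, 4.9]{GLS}.

\smallskip
(A1) An involution in $\Aut(S)$ either lies in $\bA^F$, or is induced by a Steinberg endomorphism $\sigma$ with $\sigma^2=F$. We call it \emph{algebraic} or \emph{of field type} accordingly. In the second case all involutions in $\hS\sigma$ are $\hS$-conjugate, so their images in $\Out(S)$ form the coset $[\sigma][D,\sigma]$.

(A2) The elements of $\bA$ inverting a given maximal torus $T$ form a coset of $T$, and are $T$-conjugate involutions. We call them \emph{split} involutions, and denote their image in $\Gamma$ by $\iota$. Their class has dimension $d=\frac12(\dim\bG+\dim T)$, and no class of involutions in $\bA$ has larger dimension \cite[Prop.~1.3]{LLS}. If $T$ is $F$-stable then $T^F$ maps onto $D$. So by Lang's theorem, every coset of $S$ in $\bA^F$ lying over $\iota$ contains an involution inverting $T$.

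(A3) We have $\iota\ne1$ exactly for the types $A_l$ $(l\ge2)$, $D_l$ ($l$ odd) and $E_6$. In these cases $D$ is cyclic. Moreover each Steinberg endomorphism acts on some maximal torus as a map $t\mapsto t^{\pm p^e}$, and so fixes the involutions of that torus. If $\iota=1$, then $D$ is a subgroup of a four-group, and is trivial when $p=2$.

\smallskip
The next lemma accounts for family (ii). The symmetry of generating pairs used in its proof is the one announced in \cite{LL}; see also \cite{BC}.

\begin{lemma}\label{L3}
No group in Theorem~{\rm\ref{main1}(ii)} is generated by three involutions, two of which commute.
\end{lemma}

\begin{proof}
Suppose $G=\la a,b,c\ra$ with $\la a,c\ra$ a four-group and $b$ an involution. As $G/S\cong S_3$, we may assume that $a,b$ are of field type and $c\in\hS$. Then $\hS=\la x,c\ra$, where $x=ab$, and $a$ inverts $x$ and centralizes $c$.

Lift $x,c$ to $GL_3$ in such a way that $c=1-v\otimes f$ for a vector $v$ and a linear form $f$. By irreducibility, $v$ and $f$ are cyclic for $x$ and its transpose. Hence $(x^iv,x^jv)=f(x^{i+j}v)$ defines a non-degenerate symmetric bilinear form. Both $x$ and $c$ are self-adjoint for it. So the algebraic automorphism $g\mapsto(g^*)^{-1}$ agrees with $a$ on $\hS$, a contradiction.
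\end{proof}

\section{Dense subgroups of algebraic groups}\label{alg}

We take points of $\bG$ in an uncountable algebraically closed field, and \emph{generic} means generic over $\bar\F_p$. A subgroup of $\bA$ is called \emph{dense} if its closure contains $\bG$.

A subgroup of $\bG$ is dense if and only if it spans the same matrix algebra as $\bG$ in every rational representation. For each representation this is an open condition on generators. So if one member of an irreducible family of tuples in $\bA$ generates a dense subgroup, then so does the generic member. Here one passes to the intersection with $\bG$ using Schreier generators.

Let $C$ denote either a maximal torus $T$ of $\bG$ or, in type $D_4$, the group $C_T(\tau)\times\la\tau\ra$, where $\tau$ is a standard triality automorphism. A generic element of $\bG$, respectively of $\bG\tau$, generates a group whose closure is conjugate to $C$.

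\begin{lemma}\label{torus}
Let $\mathcal C$ be an irreducible subvariety of $\bA$. If $\la C,\mathcal C\ra$ is dense, then $\la C,c\ra$ is dense for some $c\in\mathcal C$. In particular this holds when $\mathcal C$ is a non-trivial $\bG$-class.
\end{lemma}

\begin{proof}
There are only finitely many $C$-submodules of $\Lie\bG/\Lie C$. This is clear for $C=T$. In the other case each weight space of the torus $C_T(\tau)$ is a cyclic $\la\tau\ra$-module.

Let $M$ be a closed subgroup containing $C$ but not $\bG$. Every root has non-zero differential on $\Lie C$. So if $\Lie M$ were $\bG$-invariant it would contain $\Lie C$ and all the root spaces, which is impossible. Thus $M$ lies in one of finitely many subspace stabilizers, none of which contains $\bG$. If these cover $\mathcal C$, then one of them contains it, and $\la C,\mathcal C\ra$ is not dense.
\end{proof}

For an involution $a$ write $K_a=C_{\bG}(a)^\circ$. Suppose $a$ inverts $T$. For each root $\alpha$, the connected centralizer of $a$ in the corresponding rank one subgroup is a one-dimensional group $K_\alpha\le K_a$. It contains a representative $n_\alpha$ of the reflection in $\alpha$. (This is a calculation in $SL_2$, valid also for $p=2$.)

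A pair $(a,c)$ of commuting involutions is \emph{admissible} if $a$ is split and one of the following holds:
\begin{itemize}
\item $\bG$ is simply laced and $c$ does not centralize $K_a$;
\item $p$ is odd, $\bG\ne G_2$, and $c$ lies in a maximal torus $T$ inverted by $a$.
\end{itemize}
The short roots generate the root lattice. So in the second case $\alpha(c)=-1$ for some short root $\alpha$, and $c$ inverts the torus $K_\alpha$. Thus $c$ never centralizes $K_a$.

\begin{lemma}\label{split}
If $(a,c)$ is admissible, then $\la a,b,c\ra$ is dense for some split involution $b$.
\end{lemma}

\begin{proof}
Let $M$ be the closure of $\la T,c^{K_a}\ra$, where $a$ inverts $T$. It contains the non-trivial connected group $[c,K_a]$, which is not in $T$ since $C_T(a)$ is finite. So $\Lie M$ contains a root space. In the second case of the definition it contains a short root space, as $K_\alpha\le M$.

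All the $n_\alpha$ normalize $M$. Hence $\Lie M$ contains all short root spaces, and therefore equals $\Lie\bG$. By Lemma~\ref{torus}, $\la T,c^k\ra$ is dense for some $k\in K_a$. Take $b=(at)^{k^{-1}}$, where $\la t\ra$ has closure $T$.
\end{proof}

In type $D_4$, each coset of $\bG$ of order $2$ contains two classes of involutions, with centralizers of dimensions $21$ and $13$. We define \emph{triality pairs} $(a,c)$ in $O_8$ as follows, and use the same name for their images under automorphisms. In each of them $\dim K_a=13$, $\dim[c,K_a]\ge10$ and $\dim c^{K_a}\ge4$.

For $p$ odd, $a$ and $c$ have orthogonal $(-1)$-eigenspaces of dimensions $3$ and $2$. Then $[c,K_a]=SO_5$.

For $p=2$, write the natural module as $Y\perp Y'$, with both summands hyperbolic of dimension $4$. Let $a$ act as a root element on $Y$ and as a transvection on $Y'$. It centralizes subgroups $L\le\Omega(Y)$ and $L'\le\Omega(Y')$ of type $A_1$. Let $c$ be the product of an involution from each. The group $K_a$ also contains the Siegel transformations attached to vectors $u\in[Y,a]$ and $w\in C_{Y'}(a)$. Now $[c,K_a]$ contains $LL'$ and the commutators of $L$ with these transformations, so it has dimension at least $12$.

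\begin{lemma}\label{trial}
Let $(a,c)$ be a triality pair, and let $b$ be an $\bA$-conjugate of $a$ with a different image in $\Gamma$. Then $\la a,b^g,c\ra$ is dense for some $g\in\bG$.
\end{lemma}

\begin{proof}
Let $\theta$ be a split involution inverting $T$ and commuting with the standard graph automorphisms, and let $\gamma$ be a standard graph involution. Then $a_0=\theta\gamma$ inverts $C=C_T(\tau)\la\tau\ra$. Choose $x$ such that $\la x\ra$ has closure $C$. The common centralizer of $a_0$ and $a_0^x$ centralizes $x^2$, so it lies in $C_C(a_0)$ and is finite. Hence
\[
\dim M\ge2\dim C_M(a_0)
\]
for every closed subgroup $M$ containing $a_0$ and $x$.

Taking $M=\bA$ gives $\dim K_{a_0}=13$. As $a_0x$ is $C$-conjugate to $a_0$, we may assume that $a=a_0$ and $b=a_0x$. The closure $M$ of $\la x,a,c^{K_a}\ra$ then has dimension at least $20$, and $M^\circ$ is $\tau$-invariant.

A proper $\tau$-invariant parabolic subgroup has dimension at most $19$, so $M^\circ$ is reductive by the Borel--Tits theorem. The only proper connected reductive subgroups of dimension at least $20$ are of type $B_3$, and $\tau$ permutes their three classes cyclically. So $M^\circ=\bG$, and we finish as in Lemma~\ref{split}.
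\end{proof}

Split involutions will not always be available, so we need some further configurations.

\begin{lemma}\label{A2}
Let $1-v_i\otimes f_i$ $(i=1,2,3)$ be involutions in $GL_3$, and put $m_{ij}=f_i(v_j)$. Suppose that $(m_{ij})$ is non-singular, that $m_{ij}m_{ji}$ is transcendental for $i\ne j$, and that $m_{12}m_{23}m_{31}\ne m_{21}m_{32}m_{13}$. Then the closure of the group they generate contains $SL_3$. In particular three generic involutions generate a dense subgroup of $PGL_3$.
\end{lemma}

\begin{proof}
The group is irreducible, and the product of any two generators has infinite order. If it were monomial, all three generators would induce the same transposition, contradicting irreducibility. It does not normalize an irreducible $SO_3$, since that would make the two cyclic products equal. No other possibility remains.
\end{proof}

\begin{lemma}\label{nonsplit}
Let $p$ be odd, and write $V_\pm$ for the eigenspaces of $a$ on the natural module. In each case below, $\la a,b^g,c\ra$ is dense for some $g\in\bG$.
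\begin{itemize}
\item[{\rm (i)}] $\bG=PGL_{2m}$, $\dim V_\pm=m$, and $c=c_+\oplus c_-$ with $c_\pm$ a reflection of $V_\pm$. The $(-1)$-eigenspace of $b$ has dimension $k\in\{m-1,m\}$, and $k\ge2$.
\item[{\rm (ii)}] $\bG=PGL_4$, $a$ and $c$ are images of anticommuting involutions, and $b$ is a reflection.
\item[{\rm (iii)}] $\bG=PSO_{2m}$ with $m\ge5$ odd, $\dim V_\pm=m\pm1$, $c=c_+\oplus c_-$ with $c_\pm^2=-1$, and $b$ is conjugate to $a$.
\end{itemize}
\end{lemma}

\begin{proof}
Work in the linear or orthogonal group, and let $M$ be the identity component of the closure of $\la a,b,c\ra$. In (i) and (iii) we fix $b$ suitably and take $c$ generic in its $K_a$-class, which comes to the same thing as conjugating $b$. Choose bases $(e_i)$ of $V_+$ and $(f_i)$ of $V_-$, orthonormal in (iii). Put $P_i=\la e_i,f_i\ra$, and write $c^\pm_{ij}$ for the entries of $c_\pm$.

(i) Let $R$ be the $k$-dimensional torus having weights $\pm\epsilon_i$ on the lines $\la e_i\pm f_i\ra$, $i\le k$. Let $P$ be the sum of these lines. If $k=m-1$, let $R$ act trivially on $P_0=P_m$; otherwise put $P_0=0$. We can choose $b$ so that $\la(ab)^2\ra$ has closure $R$. Thus $R,R^c\le M$.

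By genericity, the image under $c$ of any of the $2k$ lines has non-zero component in all of them. Also $P+cP=V$ and $P_0\cap cP_0=0$. So an $M$-submodule $Y$ equals $V$ if $Y$ or $cY$ contains one of the lines, and is zero otherwise. Hence $M$ is irreducible, and so reductive.

The map which interchanges $e_2,f_2$ and kills the other basis vectors lies in $\Lie R$. Its conjugate by $c$ has $2\epsilon_1$-component equal, up to a non-zero constant, to $c^+_{12}c^-_{21}-c^-_{12}c^+_{21}\ne0$. The weight $2\epsilon_1$ has multiplicity one in $\mathfrak{gl}(V)$, and its higher multiples do not occur. So $M$ has a root subgroup consisting of transvections. All such subgroups together generate a normal subgroup, which is homogeneous and hence irreducible. By \cite{McL} it is $SL(V)$ or $Sp(V)$.

In the symplectic case $P_1$ is orthogonal to the other $P_i$, and $c^*=\pm c$. Compressing to $P_1$ gives $c^+_{11}=\pm c^-_{11}$, which is false.

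(ii) Take $b=1-v\otimes f$ generic. Then $f(av)$, $f(cv)$ and $f(acv)$ are algebraically independent. For $b,b^a,b^c$ the two cyclic products in Lemma~\ref{A2} are $\pm f(av)f(cv)f(acv)$, with opposite signs. So that lemma applies on $\la v,av,cv\ra$, and $M$ contains a Levi subgroup $SL_3$. Since $\la a,c\ra$ normalizes $M$ and fixes no line or hyperplane, $M$ is irreducible. Hence $M=SL_4$.

(iii) Choose $b$ so that $\la ab\ra$ has closure $R=\prod_{i<m}SO(P_i)$, and put $E=\la e_m,e_{m+1}\ra$. Identify $\mathfrak{so}(V)$ with $\wedge^2V$. Then $\Lie M$ contains $ce_i\wedge cf_i$ for $i<m$. Each $E\wedge P_j$ is a sum of two full $R$-weight spaces, so $\Lie M$ also contains the component $c^-_{ji}(ce_i)_E\wedge f_j$.

By genericity $c^-_{ji}\ne0$ for $i\ne j$, and any two of the projections $(ce_i)_E$ span $E$. So $\Lie M$ contains $E\wedge f_j$, and hence $E\wedge P_j$, for every $j$. These spaces generate $\mathfrak{so}(V)$.
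\end{proof}

The last lemma of this section is an algebraic form of the chirality established in \cite{LL}.

\begin{lemma}\label{chiral}
In each case below, no element of $\bA$ inverts $x$ and centralizes $c$.
\begin{itemize}
\item[{\rm (i)}] $\iota\ne1$, $x$ is generic in $\bG$, and $c$ is the image in a Levi subgroup of type $A_3$ of an involution $t\in SL_4$ with $t-1$ of rank $2$.
\item[{\rm (ii)}] $\bG=D_4$, $x$ is generic in $\bG\tau$, and $c$ is a split involution.
\end{itemize}
\end{lemma}

\begin{proof}
We may fix the closure $C$ of $\la x\ra$ and take $c$ generic in its class.

(i) An element inverting $T$ interchanges opposite root spaces. If it centralizes $c$, then the matrix entries of $c$ on root vectors satisfy
\[
c_{\alpha\beta}\,c_{\beta\gamma}\,c_{\gamma\alpha}=c_{-\alpha,-\beta}\,c_{-\beta,-\gamma}\,c_{-\gamma,-\alpha}.
\]
This identity would then hold throughout the class of $c$. Applied to the roots $\epsilon_i-\epsilon_4$ of $A_3$, it gives $t_{44}^3(t_{12}t_{23}t_{31}-t_{21}t_{32}t_{13})=0$.

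Let $m$ be the companion matrix of $(z^2-1)(z-\lambda)$, where $\lambda\ne0,\pm1$, and write $1-m^2=uv^T$. Then
$t=\left(\begin{smallmatrix}m&u\\ v^T&-\lambda\end{smallmatrix}\right)$
is an involution of the required class which violates the identity.

(ii) The elements inverting $C$ form the coset $a_0C$ from the proof of Lemma~\ref{trial}, and all are conjugate to $a_0$. The union of their centralizers has dimension at most $2+13$. But the class of $c$ has dimension $16$.
\end{proof}

\section{Proof of Theorem \ref{main1} for $G$ of bounded rank}\label{bounded}

Suzuki and Ree groups have outer automorphism groups of odd order, so for them $(*)$ forces $G=S$. We exclude them from this section.

\subsection{Passing to finite groups}
Consider triples $(a,b,c)$ of involutions in $G$ with $ac=ca$ and $G=S\la a,b,c\ra$. We use the four kinds in Table~\ref{kinds}, where all involutions not stated to be of field type are algebraic. Kind $0$ is allowed only when $\bG$ has no endomorphism of Suzuki--Ree type. To each triple and each pair $g,h\in\bG$, the table attaches a tuple $\mathbf t$ of elements of $\bA$ and, for kinds $1$--$3$, a second tuple $\mathbf t^*$.

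\begin{table}[ht]
\caption{The four kinds of triple}\label{kinds}
\[
\begin{array}{|c|l|l|l|}
\hline
\hbox{kind}&\hbox{field type}&\mathbf t&\mathbf t^*\\
\hline
0&\hbox{none}&(a,\,c,\,b^g)&\\
1&a=\sigma&(c,\,b^g,\,b^{\sigma h})&(c,\,b^{\sigma h},\,b^g)\\
2&a=\sigma\hbox{ and }b&(c,\,x),\ x=h^{-1}(ab)g&(c,\,x^{-1})\\
3&b=\sigma&(a^g,\,c^g,\,a^{\sigma h},\,c^{\sigma h})&(a^{\sigma h},\,c^{\sigma h},\,a^g,\,c^g)\\
\hline
\end{array}
\]
\end{table}

For $g\in S$ put $X_g=\la a,b^g,c\ra$, or $X_g=\la a^g,b,c^g\ra$ for kind $3$. If $h=g^\sigma$, then $\mathbf t$ generates $X_g\cap\bA^F$ and $\mathbf t^\sigma=\mathbf t^*$. Call the triple \emph{good} if the following hold for generic $(g,h)$:
\begin{itemize}
\item[(G1)] $\la\mathbf t\ra$ is dense, and some product of at most two entries of $\mathbf t$ has infinite order;
\item[(G2)] for kinds $1$--$3$, $\mathbf t$ and $\mathbf t^*$ are not conjugate under $\bA$.
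\end{itemize}

\begin{proposition}\label{transfer}
If $G$ has a good triple, and $q$ is large in terms of the rank of $\bG$, then $X_g=G$ for some $g\in S$.
\end{proposition}

\begin{proof}
All bounds below depend only on the root system. A non-zero function of bounded degree on $\bG$ vanishes on a proportion $O(q^{-1})$ of $S$. Likewise, a non-zero function of bounded degree on $\bG\times\bG$ vanishes at $(g,g^\sigma)$ for a proportion $O(q^{-1/2})$ of the $g\in S$.

When $\sigma$ is an ordinary Frobenius map, the second statement is the usual bound for points on a hypersurface, because the pairs $(g,g^\sigma)$ with $g\in\hS$ are the points of a form of $\bG\times\bG$ over $\F_{\sqrt q}$. When $\sigma$ is of Suzuki--Ree type, use coordinates on the big cell. The coordinates of $g^\sigma$ are those of $g$ raised to the powers $\sqrt{pq}$ or $\sqrt{q/p}$. After this substitution the function is a Laurent polynomial of degree $O(\sqrt q)$, which is non-zero for large $q$, and the bound follows.

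By \cite[Theorem 0.5]{LP}, $\bG$ has a representation, defined over $\mathbb Z$ and depending only on the root system, with the following property. If every subspace invariant under a finite subgroup $X$ is $\bG$-invariant, then
\begin{equation}\label{sandwich}
(\bG^{F'})'\le X\le\bG^{F'}
\end{equation}
for some Steinberg endomorphism $F'$. By (G1), generically $\la\mathbf t\ra\cap\bG$ spans the same algebra as $\bG$ in this representation. This is witnessed by a minor of bounded degree. So \eqref{sandwich} holds for $X=X_g\cap\hS$ and almost all $g\in S$, meaning a proportion tending to $1$ as $q\to\infty$.

Let $y$ be the product in (G1). Then $y^6\in\bG$, and some coefficient of its characteristic polynomial on $\Lie\bG$ is non-constant in $(g,h)$. The finite fields of characteristic $p$ and order at most $u$ have fewer than $2u$ elements in all. So for almost all $g$ this coefficient lies in no field of order at most $q^{1/3}$. For kind $0$ we may replace $q^{1/3}$ by $q^{1/2}$.

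As $F$ centralizes $X$, it is a power of $F'$ \cite[Lemma 2.5.7]{GLS}. For kind $0$ we conclude that $F'=F$. For the other kinds, either $F'=F$, or $X$ is centralized by a Steinberg endomorphism $\sigma'$ with $\sigma'^2=F$. In the latter case $\sigma'$ centralizes $N_{\bA}(X)$, since $C_{\bA}(X)=1$. Then $\sigma'^{-1}\sigma$ is an element of $\bA$ taking $\mathbf t$ to $\mathbf t^*$. By (G2), the pairs $(g,h)$ admitting such an element form a constructible set, of bounded complexity, which is not dense. It therefore lies in a hypersurface of bounded degree.

Thus $F'=F$ for almost all $g$. Then $S\le X_g$, and so $X_g=G$.
\end{proof}

\begin{lemma}\label{good}
A triple is good in each of the following situations:
\begin{itemize}
\item[{\rm (a)}] kind $0$, as in Lemma~{\rm\ref{split}}, {\rm\ref{trial}} or {\rm\ref{nonsplit}};
\item[{\rm (b)}] kind $1$, with $b$ split;
\item[{\rm (c)}] kind $1$, where either $\bG=PGL_3$ and $b,c\in\bG$, or $b,c$ lie in the classes of Lemma~{\rm\ref{nonsplit}(i)} with $k=m$, or of Lemma~{\rm\ref{nonsplit}(iii)};
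\item[{\rm (d)}] kind $2$, with $c$ and the coset of $ab$ as in Lemma~{\rm\ref{chiral}};
\item[{\rm (e)}] kind $3$, where $(a,c)$ is admissible, or is a triality pair such that $a$ and $a^\sigma$ have different images in $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Density in (a), (c) and (e) comes from Lemmas~\ref{split}--\ref{nonsplit}. In (b) and (d) it comes from Lemma~\ref{torus}, applied to the closure of $\la b^gb^{\sigma h}\ra$ or $\la x\ra$. Each of these constructions exhibits a product of infinite order, so (G1) holds.

For (d), condition (G2) is Lemma~\ref{chiral}. In the other cases suppose that $\mathbf t^\alpha=\mathbf t^*$. Then $\alpha^2=1$, by density.

In (b), $\alpha$ centralizes $c$. No class of involutions lies inside $C_{\bA}(c)$, so $\alpha$ ranges over a variety of dimension less than $d$. But $b^{\sigma h}=b^{g\alpha}$ is generic, independently of $g$, in a class of dimension $d$. This is a contradiction.

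In (e) we argue in the same way: $\alpha$ ranges over a variety of dimension $d$, whereas the class of the pair $(a,c)$ has dimension greater than $d$.

In (c), the elements $cb^g$ and $cb^{\sigma h}$ have the same characteristic polynomial on $\Lie\bG$. As $g,h$ are independent, this polynomial is constant, so $cb^g$ has finite order for all $g$. A calculation in $GL_2$, or in $SO_4$ in the orthogonal case, shows that this is false.
\end{proof}

\subsection{Choosing the triple}
The next result needs no bound on the rank.

\begin{proposition}\label{choice}
Suppose that $S\ne G=S\la\rho_0,\ldots,\rho_{r-1}\ra$ with all $\rho_i^2=1$. If $S=L_n(q)$ with $n\ge4$ even and $q$ an odd square, assume also \eqref{string}. Then either $G$ has a good triple, or $G$ is in Theorem~{\rm\ref{main1}(ii)}.
\end{proposition}

\begin{proof}
Put $H=G/S$, $D_0=H\cap D$ and $Q=H/D_0$. Note that $Q$ is generated by involutions. In each case we find a triple covered by Lemma~\ref{good}. We use repeatedly the following consequence of (A2).

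\smallskip
$(\dagger)$ \emph{Let $p$ be odd and $\bG\ne G_2$, and let $c\in\hS$ be an involution. Then every coset of $S$ over $\iota$ contains an element $a$ such that $(a,c)$ is admissible.}

\smallskip\noindent
Indeed, $c$ lies in an $F$-stable maximal torus. In Cases 1--4 we assume that $G$ has no involution of field type, so that $Q\le\Gamma$.

\smallskip
\emph{Case $1$: $Q=\la\iota\ra$.} By (A2) and (A3), $H=\la[a],[b]\ra$ for split involutions $a,b$. If $p$ is odd, choose an involution $c\in S$ and adjust $a$ by $(\dagger)$.

If $p=2$, then $\iota\ne1$. Choose $a$ in its coset so that it inverts a maximally split torus, and let $c=n_\alpha\in S$, with $\alpha$ the highest root. The reflection in $\alpha$ is not central in the Weyl group, so $(a,c)$ is admissible. In both cases Lemma~\ref{good}(a) applies.

\smallskip
\emph{Case $2$: $\iota=1$ and $|Q|=2$.} Here $\bG=D_l$ with $l$ even. Every coset of $S$ containing a graph involution contains a reflection (a transvection if $p=2$), so let $c\in G$ be one. Write the natural module as an orthogonal sum of $l$ planes. Choose a reflection $r_i$ in the $i$th plane, with $r_1=c$, and put $a=r_1\cdots r_l$. Then $(a,c)$ is admissible, and by varying the spinor norm of $r_2$ we can give $[a]$ any value in $[D,c]$. Take $[a]=1$. The $\la c\ra$-module $D_0$ is cyclic, so let $b$ be a split involution such that $[b]$ generates it.

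\smallskip
\emph{Case $3$: $Q\cong S_3$.} Now $\bG=D_4$, and $D_0$ is $1$ or $D$. Every coset of $S$ containing a graph involution contains the first member of a triality pair. For $p$ odd we can also prescribe the spinor norm of the second member. So choose a triality pair $(a,c)$ in $G$, with $[c]\ne1$ exactly when $D_0\ne1$. Choose $b\in G$ as in Lemma~\ref{trial}.

\smallskip
\emph{Case $4$: $\iota\ne1$ and $Q=1$.} Then $|H|=2$, $p$ is odd, and $G$ contains every involution of $\hS$. Let $t\in G\setminus S$ be an involution. The pairs $(a,c)$ in Lemma~\ref{nonsplit} can be taken in $\hS$. This follows from (A3) for (i) and (iii), and is clear for (ii). We need only arrange that $b$ or $c$ is outside $S$.

Suppose $\bG=PGL_{2m}$. If the eigenspaces of $t$ have equal dimensions, take $b=t$. Otherwise $t$ comes from an involution of determinant $-1$ in the finite linear or unitary group. We then take $b$ with $k\in\{m-1,m\}$ odd, using Lemma~\ref{nonsplit}(ii) if $k=1$.

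Suppose $\bG=PSO_{2m}$. If $t$ lifts to an element of order $4$, then its centralizer is connected, so $t$ is $\hS$-conjugate to $c$. Take $b=a$. Otherwise $t$ comes from an involution in the finite orthogonal group, and we take $b$ with the same spinor norm.

\smallskip
From now on, $G$ contains an involution $\sigma$ of field type. Write $\phi$ and $\gamma$ for the standard field and graph involutions.

\smallskip
\emph{Case $5$: $\iota=1$ and $|Q|=2$.} If $D_0$ is a cyclic $\la\sigma\ra$-module, take $a=\sigma$, any involution $c\in C_S(\sigma)$, and a split $b$ such that $[b]$ generates the module. Then Lemma~\ref{good}(b) applies. Otherwise $D_0$ is a four-group and $p$ is odd. By (A2) and $(\dagger)$ there is an admissible pair $(a,c)$ whose images generate $D_0$. Take $b=\sigma$ and use Lemma~\ref{good}(e).

\smallskip
\emph{Case $6$: $\iota=1$ and $|Q|=4$.} Here $\bG=D_l$ with $l$ even, and we may assume $Q=\la\phi,\gamma\ra$. If $D_0=D$, take $a=\phi$, $c=\gamma$, and a split $b$ such that $[b]$ generates the $\la\gamma\ra$-module $D$.

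Otherwise $D_0\le[D,\gamma]$. The group $G$ contains a reflection. For if not, it contains involutions from both $\hS\phi$ and $\hS\phi\gamma$. By (A1) their product has image in $[\gamma][D,\gamma]$, and every such coset contains a reflection. Now take $(a,c)$ as in Case 2, with $[a]$ generating $D_0$, and put $b=\sigma$.

\smallskip
\emph{Case $7$: $3$ divides $|Q|$.} Again $\bG=D_4$, and $D_0$ is $1$ or $D$. If $Q=S_3\times\la\phi\ra$, then $G$ contains a conjugate of the standard group $S_3\times\la\phi\ra$. Take $(a,c)$ as in Case 3, and let $b$ be a graph-field involution whose graph part differs from that of $a$. Then Lemma~\ref{good}(e) applies.

Otherwise $Q=\la\tau,\gamma\phi\ra$. Take involutions $a=\sigma$ and $b$ whose images generate $Q$. By (A2), each coset of $(\bG^\sigma)'$ in $\bG^\sigma$ contains a split involution. For $p$ odd the non-trivial coset lies outside $S$. To see this, lift one of its elements to $\tilde g$ in the simply connected group. Then $\sigma(\tilde g)=\tilde g\zeta$ with $\zeta$ central and not fixed by $\sigma$, so $F(\tilde g)=\tilde g\,\zeta\,\sigma(\zeta)\ne\tilde g$. Choose a split $c\in\bG^\sigma$ with $[c]\ne1$ exactly when $D_0\ne1$, and use Lemma~\ref{good}(d).

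\smallskip
\emph{Case $8$: $\iota\ne1$ and $|Q|=2$.} Put $E=D_0\cap[D,\sigma]$. By (A1), the images of the involutions of field type in $G$ form the coset $[\sigma]E$.

Suppose first that $D_0=E$. If $\bG\ne A_2$, take $a=\sigma$, and $b$ of field type such that $[ab]$ generates $E$. There is a $\sigma$-stable Levi subgroup of type $A_3$. In it we find $c\in C_S(\sigma)$ as in Lemma~\ref{chiral}(i), and Lemma~\ref{good}(d) applies. If $\bG=A_2$ and $E=1$, take $a=\sigma$ and involutions $b\in S$, $c\in C_S(\sigma)$, and use Lemma~\ref{good}(c). If $\bG=A_2$ and $E\ne1$, then $G$ is in family (ii).

Now suppose that $D_0\ne E$. Then some $[\rho_i]$ is the unique involution $z$ of $D$, the order of $E$ is odd, and $D_0=E\times\la z\ra$. An involution with image $z$ cannot commute with an involution of field type in $G$, because their product would be an involution with image outside $[\sigma]E$.

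We claim that $E=1$. This is clear in type $D_l$, where $D$ is a $2$-group. Otherwise $S$ is one of the linear groups for which \eqref{string} is assumed. All generators of field type are then among the commuting elements $\rho_{i-1},\rho_{i+1}$. So $H$ is a $2$-group, proving the claim.

All involutions of $\bG^\sigma$ lie in $S$, and by (A3) they represent every class of involutions of $\bG$. So an involution with image $z$ has disconnected centralizer. As in Case 4, there is therefore an involution $b$ with $[b]=z$ in the class required by Lemma~\ref{good}(c). Take $a=\sigma$, and $c\in\bG^\sigma$ in the required class.

\smallskip
\emph{Case $9$: $\iota\ne1$ and $|Q|=4$.} Suppose first that some four-group $\la a,c\ra\le G$ maps onto $Q$, with $c$ algebraic. Choose a split $b$ such that $[cb]$ generates $D_0$, and use Lemma~\ref{good}(b).

Assume that there is no such four-group. Then $D_0\ne D$. Also $|D|$ is even, by Sylow's theorem in $\hS\la\phi,\gamma\ra$, so $p$ is odd. We claim that $H=\la[u],[b],[c]\ra$, where $u\in G$ lies over $\iota$, $b$ is an involution of field type, and $c\in\hS$ is an involution. In type $D_l$ this holds because $|D_0|\le2$ and the involution of $D$ is the image of an involution.

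In the linear case use \eqref{string}. Generators with distinct non-trivial images in $Q$ do not commute, so they are adjacent. Let $\rho_i,\rho_{i+1}$ be two such. Any other generator outside $\hS$ commutes with one of them and has the same image in $Q$. So $H$ is generated by $[\rho_i]$, $[\rho_{i+1}]$ and images of involutions in $\hS$. As $D$ is cyclic, the claim follows. Finally choose $a\in Su$ by $(\dagger)$, and use Lemma~\ref{good}(e).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Simple groups, symmetric groups and the groups of family (ii) all satisfy $(*)$. So parts (i) and (ii) follow from Proposition~\ref{choice}.

In (iii), the group $E$ of Case 8 has order $3$. Let $\lambda$ be a non-square. The matrix with $n/2$ diagonal blocks $\left(\begin{smallmatrix}0&1\\ \lambda&0\end{smallmatrix}\right)$ has non-square determinant, so it gives an involution with image $z$. Hence $G$ is generated by involutions. But we showed in Case 8 that generators satisfying \eqref{string} would force $E=1$.
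\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}, assuming Theorem~\ref{main3}]
The conditions are necessary by Nuzhin's theorem and Lemma~\ref{L3}. Conversely, simple groups are covered by Nuzhin's theorem, and symmetric groups by \cite{SC}. Classical groups of large dimension are covered by Theorem~\ref{main3}. For the remaining groups of large order, the rank is bounded and $q$ is large. Now apply Propositions~\ref{choice} and \ref{transfer} and Lemma~\ref{rank3}.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{large}

The necessity of $(*)$ is Theorem~\ref{main2}(i), so assume that $(*)$ holds. Let $V$ be the natural module, of large dimension $n$ over the field $\F$. In this section groups act on the right, and \emph{bounded} means bounded by an absolute constant.

\subsection{Blocks}
A \emph{block} is a non-degenerate subspace of $V$. In the linear case it is instead a subspace with a chosen complement, that is, an idempotent of ${\rm End}(V)$; orthogonality then refers to idempotents. A block is \emph{hyperbolic} if it is a sum of hyperbolic planes, or, in the linear case, if it has even dimension.

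Write $\Omega(Y)$ for the group $SL$, $SU$, $Sp$ or $\Omega$ of a block $Y$, acting trivially on $Y^\perp$. We identify it with its image in $S$. The group $\Aut(S)$ permutes the blocks, and $\Omega(Y)^g=\Omega(Y^g)$. We use Witt's theorem and the following familiar fact.

\smallskip
(B) \emph{Let $Y,Y',Y''$ be pairwise orthogonal blocks, and suppose $Y'$ contains a hyperbolic block of dimension $10$. Then $\Omega(Y+Y')$ and $\Omega(Y'+Y'')$ generate $\Omega(Y+Y'+Y'')$.}

\smallskip\noindent
Indeed, the group they generate contains the unipotent radicals of the two opposite parabolic subgroups defined by a hyperbolic pair in $Y'$, or by a one-dimensional block in the linear case.

Let $J$ consist of the twenty symbols $i,\,ia,\,ic,\,iac$ for $1\le i\le5$. Let $a$ and $c$ act on $J$ in the obvious way, and let $b$ interchange the pairs
\begin{equation}\label{match}
\begin{array}{lllll}
(1,1c),&(1a,2),&(1ac,3),&(2c,3c),&(2a,2ac),\\
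(3a,4),&(3ac,4c),&(4a,5),&(4ac,5ac),&(5a,5c).
\end{array}
\end{equation}
Put $k=4(r-2)$, so that $16k\le 2n/3$.

\begin{lemma}\label{blocks}
The elements $a,b,c$ in $(*)$ can be chosen so that there is a decomposition of $V$ into pairwise orthogonal blocks $U$, $Y_j$ $(j\in J)$ and $B_1,\ldots,B_k$ with the following properties.
\begin{itemize}
\item[{\rm (i)}] The $Y_j$ are hyperbolic of the same dimension $m$, divisible by $4$, and $a,b,c$ permute them as they permute $J$.
\item[{\rm (ii)}] $U$ is invariant under $a,b,c$, has bounded dimension, and contains a hyperbolic block of dimension $10$.
\item[{\rm (iii)}] Each $B_i$ is hyperbolic of dimension $16$ and invariant under $a,b,c$. The $B_i$ are permuted naturally by a subgroup $\Sigma\cong S_k$ of $\Omega(B_1+\cdots+B_k)$ which centralizes $a,b,c$.
\end{itemize}
\end{lemma}

\begin{proof}
Projecting onto a complement of $\la a,c\ra\cap S$ in $\la a,c\ra$, we may assume that $A=\la a,c\ra$ meets $S$ trivially. We first show that, without changing cosets, we may take $V$ to be an orthogonal sum of $A$-invariant blocks of bounded dimension which fall into boundedly many isomorphism classes. Here isomorphisms are isometries commuting with $A$.

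If $A$ contains an involution $\sigma$ of field type, pass to the natural module of $\bG^\sigma$ and to the algebraic subgroup of $A$. If the group is now linear or unitary and $A$ contains a graph involution, pass to the symmetric or alternating bilinear space defined by that involution. What remains is a group of projective similarities of order at most $4$.

For $p$ odd, their lifts span a semisimple algebra of dimension at most $4$ which is closed under adjoints. Each orthogonally indecomposable summand is a simple module or a sum of two, and over a finite field carries at most two classes of compatible form. For $p=2$ the remaining group is trivial, except that in the orthogonal case it may be generated by a graph involution. We replace this by a transvection, which lies in the same coset of $S$. The assertion follows.

Now let $\la a',c'\ra$ be a four-group which permutes each isomorphism class of blocks, moving a multiple of $8$ of them semiregularly and acting trivially on at most $7$. It centralizes $A$. It lies in a product of perfect alternating groups, and hence in $S$. Replace $a,c$ by $aa',cc'$. Then there is a hyperbolic block $Y$ such that $Y,Y^a,Y^c,Y^{ac}$ are pairwise orthogonal, with sum of bounded codimension. In the same way we may assume that there is a hyperbolic block $Y'$ orthogonal to $Y'^b$, with $Y'+Y'^b$ of bounded codimension.

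Inside $Y$ choose pairwise orthogonal hyperbolic blocks, five of dimension $m$ and $k$ of dimension $4$, leaving a suitable bounded remainder. Their images under $\la a,c\ra$ give the $Y_j$ and the $B_i$. Let $U$ be the complement. A subgroup $S_k$ of $\Omega(Y)$ permutes the small blocks, and we let $\Sigma$ be its image under $g\mapsto gg^ag^cg^{ac}$.

Do the same for $b$ inside $Y'$, with ten blocks of dimension $m$ and $k$ of dimension $8$. By Witt's theorem there is an isometry carrying the second decomposition to the first, which matches the two copies of $S_k$ and sends the pairs interchanged by $b$ to \eqref{match}. After adjustment on $U$, it lies in $\Omega(V)$. Conjugate $b$ by it.
\end{proof}

Note that $n\le61m$. Put $W=U+\sum Y_j$ and $\Omega_j=\Omega(Y_j)$.

\subsection{The generators}
Arrange the blocks $B_i$ in an array $B(i,j)$, with rows $1\le i\le4$ and columns $0\le j\le r-3$. Let $\beta\in\Sigma$ interchange rows $2$ and $3$. Let $\kappa\in\Sigma$ interchange rows $1$ and $2$, and also rows $3$ and $4$. Put
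\[
\rho_1=b\beta,\qquad\rho_2=c\kappa,\qquad t=\rho_1\rho_2.
\]
If $r\ge4$, let $\rho_3\in\Sigma$ interchange $B(1,0)$ and $B(1,1)$. For $4\le j<r$, let $\rho_j\in\Sigma$ interchange columns $j-3$ and $j-2$.

Finally, let $f_0\in S$ be an involution which interchanges $B(3,0)$ with a block $B^*\le Y_5$ and acts trivially on the complement of their sum. Put
\[
f=f_0f_0^{\rho_2},\qquad\rho_0=a^f.
\]
Since $f$ commutes with $\rho_2,\ldots,\rho_{r-1}$, the relations \eqref{string} hold. They remain true if $b$ is conjugated by an element of $\Omega(W)$. We make four such adjustments, keeping the same notation.

\smallskip
\emph{Step $1$.} The element $t$ fixes $Y_{2a}$, so it induces an automorphism $u$ of the simple group $L=\Omega_{2a}/Z(\Omega_{2a})$. Conjugating $b$ by $g\in\Omega_{2a}$ replaces $t$ by $g^{-1}g^bt$. So $u$ can be made any element of its coset of $L$.

By \cite[Corollary 5]{BGH}, $\la L,u\ra$ has a conjugacy class such that every non-trivial element generates the group with some member of that class. Taking a suitable power, we may assume that the class lies in $Lu$. So we can arrange that every non-trivial element of $L$ has an $L$-conjugate which, together with $u$, generates $\la L,u\ra$.

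\smallskip
\emph{Step $2$.} Choose a block $U'\le Y_{5a}$ isometric to $U$, and an element $h\in\Omega(U+Y_{5a})$ interchanging $U$ and $U'$. Replace $b$ by $b^h$. The action of $b$ on the first nine pairs in \eqref{match} is unchanged, and now $Y_{5c}^b=Y_{5a}^h$.

\smallskip
\emph{Step $3$.} Write $Y_1=Z\perp Z'$, with $Z,Z'$ hyperbolic of dimension $m/2$. Conjugate $b$ by an element of $\Omega_1$ so that $t$ interchanges $Z$ and $Z'$. As $\Aut(S)/\hS$ is abelian, $t^2$ is induced by a linear similarity $w$ of $V$. Further conjugation of $b$ by $g\in\Omega(Z)$ multiplies $w|_Z$ by $g^{-1}$, and does not change $w$ on $V'=(Y_1+Y_{1c})^\perp$.

By Zsigmondy's theorem, there are at least $m/10$ integers $e>m/4$ with the following property: $\Omega(Z)$ has an element $y_e$ of prime order $\ell_e$, acting trivially on a $2$-dimensional block of $Z$, such that $|\F|$ has order $e$ modulo $\ell_e$.

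If $\ell_e$ divides the order of $w|_{V'}$, then $e$ divides the degree of an irreducible factor of its characteristic polynomial. Since $n\le61m$, this excludes only boundedly many $e$. Fix an $e$ which is not excluded, and put $\ell=\ell_e$.

The centralizer of $y_e$ meets every coset of $\Omega(Z)$ in the similarity group of $Z$. Indeed it contains a maximal torus and, in the orthogonal case, a reflection. So every such coset contains an element of order divisible by $\ell$, and we arrange that $w|_Z$ is one. The $\ell$-part $y$ of $w$ then lies in $\Omega_1\times\Omega_{1c}$, and has non-central first component. Its image in $S$ is a power of $t$.

\smallskip
\emph{Step $4$.} By \eqref{match}, the element $y'=y^{\rho_0\rho_1\rho_0}$ lies in $\Omega_{2a}\times\Omega_{3a}$. For $g\in\Omega_1$, the element $gg^c$ centralizes $\rho_2$. Conjugating $b$ by it replaces $y$ by $y^{gg^c}$, and changes nothing outside $Y_1+Y_{1c}$. So by Step 1 we can arrange that $u$ and the image of $y'$ in $L$ generate $\la L,u\ra$.

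\subsection{Generation}
Write $G_{i,j}=\la\rho_i,\ldots,\rho_j\ra$, which is trivial if $i>j$, and put $X=G_{0,2}$. Let $V_0$ be the sum of $W$ and column $0$.

\begin{lemma}\label{gen}
We have $\Omega(V_0)\le X$ and $G_{0,r-1}=G$.
\end{lemma}

\begin{proof}
The element $t$ fixes $Y_{2a}$ and interchanges $Y_{3a}$ and $Y_{4c}$. Let $N_0$ be generated by the conjugates of $y'$ under $\la t^2\ra$, and put $N_1=N_0^t$. Then
\[
N_0\le\Omega_{2a}\times\Omega_{3a},\qquad N_1\le\Omega_{2a}\times\Omega_{4c}.
\]
By Step 4, their images in $L$ are non-trivial and together generate $L$. The commutator of these images is normal in $L$, and it is non-trivial because $L$ is non-abelian simple. As $[N_0,N_1]\le\Omega_{2a}$ and $\Omega_{2a}$ is quasisimple, we get $\Omega_{2a}\le X$.

The set $J$ is connected using only $c$, the first nine pairs in \eqref{match}, and the action of $a$ on the symbols with $i\le4$. On the corresponding blocks these moves are effected by $\rho_2$, $\rho_1$ and $\rho_0$. So every $\Omega_j$ lies in $X$.

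Hence $X$ also contains $\Omega_{5c}^{\rho_1}=\Omega(Y_{5a}^h)$. By (B) it contains $\Omega(Y_{5a}+U)$, and in particular $h$. The elements $\rho_0$, $h\rho_1h^{-1}$ and $\rho_2$ effect the same moves and fix $U$. So $X$ contains every $\Omega(Y_j+U)$, and therefore $\Omega(W)$.

The block $W^{\rho_0}$ is obtained from $W$ by removing $B^{*a}+B^{*ac}$ and adding $B(3,0)+B(4,0)$. So $\Omega(W+B(3,0))\le X$, by (B). Finally, $G_{1,r-1}$ fixes $W$ and is transitive on the array, while $G_{1,2}$ is transitive on column $0$. Applying (B) again gives $\Omega(V_0)\le X$ and $S\le G_{0,r-1}$. Since $\rho_0,\rho_1,\rho_2$ lie in the cosets $Sa,Sb,Sc$, the lemma follows.
\end{proof}

\subsection{The intersection property}
By \cite[Proposition 2E16]{MS} and induction, it is enough to show that
\begin{equation}\label{ip}
G_{i,j-1}\cap G_{i+1,j}=G_{i+1,j-1}\qquad(0\le i<j<r).
\end{equation}

For $j\le2$ we apply Lemma~\ref{rank3} to $X$. A subgroup of $\la t\ra$ which is normal in $X$ is centralized by the perfect group $\Omega(V_0)$. It also commutes with all permutations of the columns, as $t$ does. By (B) it therefore centralizes $S$, so it is trivial.

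Now let $j\ge3$ and put $l=i+1$. The group $G_{i,j-1}$ stabilizes column $j-2$. So it suffices to show that the stabilizer of this column in $G_{l,j}$ is $G_{l,j-1}$. For $l\ge4$ this is clear, since $G_{l,j}$ is a symmetric group permuting columns.

For $l=1,2,3$, let $R$ be the set of rows $\{1,2,3,4\}$, $\{1,2\}$, $\{1\}$ respectively. The normal closure $P_j$ of $\rho_3$ in $G_{l,j}$ is the direct product, over the rows in $R$, of the symmetric groups on the entries in columns $0,\ldots,j-2$. Put $P_2=1$. We have
\[
G_{l,j}=P_j\,G_{l,2}\,G_{4,j},
\]
and $G_{l,2}$ stabilizes every column.

Take an element of $G_{l,j}$ which stabilizes column $j-2$, and factorize it in this way. If $l=1$, then $G_{4,j}\le P_j$, so the last factor may be omitted. If $l=2$ or $3$, then following the block $B(4,j-2)$ shows that the last factor stabilizes column $j-2$, so it lies in $G_{4,j-1}$. In either case the first factor stabilizes that column, so it lies in $P_{j-1}$. Thus the element lies in $G_{l,j-1}$.

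This proves \eqref{ip}, and completes the proofs of Theorems~\ref{main3} and \ref{main1}.

\section{Concluding remarks}

Our methods do not identify the finitely many groups left out of Theorem~\ref{main1}. A complete list would need effective versions of the estimates in Proposition~\ref{transfer}, followed by computation. The constant $1/100$ in Theorem~\ref{main3} has not been optimized.

The simple groups in Theorem~\ref{main1}(i) have no regular polytopes of any rank, by a result of Vandenschrick (see \cite[Section 3]{Lee}). So among almost simple groups of large order, the existence of a regular polytope is now decided except for family (ii). These groups have no regular polyhedra, and we do not know whether they have regular polytopes of rank $4$.

\end{document}
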